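\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Isoresonant surfaces with cusps]{Compactness of isoresonant surfaces with cusps without a common end}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every set of isoresonant surfaces with one hyperbolic cusp is precompact in the smooth topology, uniformly up to infinity. Nothing is assumed about the conformal classes or about where the metrics become hyperbolic. The same holds for any number of cusps if the eigenvalues of the scattering matrix are prescribed. The proof uses conformal surgery to pass to closed surfaces, and the absence of early echoes to perform the surgery at a uniform height.
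\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The spectrum of a closed surface does not determine its metric, but it confines the metric to a set that is compact in the $C^\infty$ topology. This is the theorem of Osgood, Phillips and Sarnak \cite{OPS1,OPS2}. Its proof combines the heat invariants, used earlier by Melrose \cite{Mel} for plane domains, with the determinant of the Laplacian, which keeps the conformal structure from degenerating. Analogues are known for plane domains \cite{OPS3}, flat surfaces with boundary \cite{Kim}, exterior domains \cite{HZ} and, recently, the Steklov problem \cite{JW}. See \cite{DH} for a survey.

On a non-compact surface the eigenvalues must be supplemented by the resonances. M\"uller \cite{Mu83,Mu92} developed this theory for surfaces of finite area that are hyperbolic outside a compact set, and showed that in constant curvature an isoresonant set is finite. In variable curvature, Aldana \cite{Ald} proved compactness under two restrictions: the metrics are conformal to each other, and they agree outside a fixed compact set. For funnels, Borthwick and Perry \cite{BP}, improving on \cite{BJP}, needed only the second restriction.

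Albin, Aldana and Rochon \cite{AAR} then removed the first restriction for cusps, and treated mixtures of cusps, funnels and boundaries. Their idea is that a conformal surgery, performed where two metrics coincide, does not change the relative determinant. A cusp can therefore be replaced by a cap.

The second restriction is present in all of these results on resonances. It prescribes the geometry in the collapsed part of the surface, where Sobolev inequalities fail. The purpose of this paper is to remove it.

\begin{definition}
A \textbf{surface with $n$ cusps} is a complete connected oriented Riemannian surface $(M,g)$ which, outside a compact set, is a disjoint union of $n\ge1$ cusps
\[
\{w\in\mathbb C/\Z:\ \eta\ge Y\},\qquad g=\eta^{-2}|dw|^2,\qquad \eta=\operatorname{Im}w .
\]
The height $Y$ may depend on $g$.
\end{definition}

The function $\eta$ is intrinsic, since $1/\eta$ is the length of a horocycle. The Eisenstein function $E_j(\cdot,s)$ solves $\Delta E_j=s(1-s)E_j$, where $\Delta\geq 0$. Its zeroth Fourier coefficient in the $k$th cusp is $\delta_{jk}\eta^s+\Phi_{jk}(s)\eta^{1-s}$. The scattering matrix $\Phi(s)$ is meromorphic, and it is real and symmetric for $s>1$.

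\begin{definition}
Two surfaces with $n$ cusps are \textbf{isoresonant} if they have the same $L^2$-eigenvalues and their scattering determinants $\det\Phi$ have the same poles, both counted with multiplicity. They are \textbf{isoscattering} if they have the same $L^2$-eigenvalues and their scattering matrices have the same characteristic polynomial for every $s$.
\end{definition}

The scattering matrix does not determine the surface \cite{Zel}. To recover the metric, Isozaki, Kurylev and Lassas \cite{IKL} use a generalized scattering matrix involving all Fourier modes. We use only the data above.

\begin{maintheorem}\label{main}
Let $(M_i,g_i)$ be a sequence of surfaces with $n$ cusps. Suppose either that $n=1$ and the surfaces are isoresonant, or that $n$ is arbitrary and they are isoscattering. Then there are a complete Riemannian surface $(M,g_\infty)$, a subsequence, and diffeomorphisms $F_k:M\to M_{i_k}$ such that $F_k^*g_{i_k}\to g_\infty$ in $C^\infty$.

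The convergence is uniform up to infinity. Namely, $M$ is the union of a compact set and $n$ ends $\{(x,y)\in\R/\Z\times\R: y\ge \text{const}\}$ on which
\[
F_k^*g_{i_k}=e^{2\varphi_k}\frac{dx^2+dy^2}{y^2},\qquad g_\infty=e^{2\varphi_\infty}\frac{dx^2+dy^2}{y^2},
\]
and for all $N$ and $l$,
\[
\sup y^N|\nabla^l\varphi_\infty|<\infty,\qquad \sup y^N|\nabla^l(\varphi_k-\varphi_\infty)|\longrightarrow0 .
\]
\end{maintheorem}

Both cases follow from one statement. Define the \textbf{echo height} of $g$ by
\[
T(g)=\limsup_{s\to+\infty}\frac{\log\|\Phi(s)\|}{2s}.
\]

\begin{maintheorem}\label{general}
The conclusion of Theorem~\ref{main} holds for every sequence of isoresonant surfaces with $n$ cusps such that $\sup_iT(g_i)<\infty$.
\end{maintheorem}

If the cusps all begin below height $Y$, then $T\le\log Y$. So the hypothesis of Theorem~\ref{general} is implied by that of a common end, and it involves only scattering data. We point out two things that are not proved here. The limit is shown to be hyperbolic to infinite order in the ends, not to be exactly hyperbolic there. Also, for $n\ge2$ we do not know whether the poles of $\det\Phi$ alone bound $T$.

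The proof starts from the surgery of \cite{AAR}. Any two members of the family coincide near infinity, so they can be capped to give closed surfaces with equal determinants. However, the caps sit at a height that depends on the pair. Lowering a cap changes $\log\det\Delta$ by about $\pi/3$ times the modulus of the annulus removed, and an uncontrolled change of this kind could hide a pinching handle. We therefore have to determine the shape of the cusps first. A wave sent down a cusp produces no echo before time $-2T$. A thin cusp with curvature bounded in $L^2$ is nearly rotationally symmetric, and for a symmetric cusp the echo determines the profile. Working downward from infinity, we show that each cusp is close to the hyperbolic one above a uniform height. The caps can then be lowered at a known cost, and the methods of \cite{OPS2} apply.

The downward induction adapts one-dimensional layer stripping \cite{SWG}, and is a quantitative relative of the local Borg--Marchenko theorem \cite{Sim}. Reducing an inverse problem to one dimension by controlling the angular dependence also has precedents, for instance \cite{RU}. Here that control comes from a heat invariant and is not assumed.

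\section{Relative heat traces and echoes}

We recall two results of M\"uller \cite{Mu83,Mu92}. First,
\begin{equation}\label{factor}
\det\Phi(s)=\pm e^{b(s-1/2)}\prod_\rho\frac{s-1+\bar\rho}{s-\rho},
\end{equation}
where $b$ is a constant and $\rho$ runs over the poles. Second, let $g$ and $g'$ both have $n$ cusps, and identify their ends isometrically above some height. Subtracting the trace formulas of the two surfaces gives
\begin{equation}\label{trace}
\Tr(e^{-t\Delta_g}-e^{-t\Delta_{g'}})=\Theta_g(t)-\Theta_{g'}(t),
\end{equation}
where, with $\lambda_j$ the $L^2$-eigenvalues,
\[
\Theta_g(t)=\sum_je^{-t\lambda_j}-\frac1{4\pi}\int_\R e^{-t(\frac14+\tau^2)}\frac{(\det\Phi)'}{\det\Phi}(\tfrac12+i\tau)\,d\tau+\frac{e^{-t/4}}4\Tr\Phi(\tfrac12).
\]
As $t\to0$, the left side of \eqref{trace} has the expansion $\sum_{k\ge0}t^{k-1}(a_k(g)-a_k(g'))$, where $a_k(g)$ is the integral over $M$ of the usual local density; see \cite{Bun,Car,AAR}.

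\begin{lemma}\label{pair}
For a sequence of isoresonant surfaces with $n$ cusps, $|\det\Phi|$ is independent of $i$. After passing to a subsequence, the relative heat trace of any two of the surfaces vanishes identically.
\end{lemma}

\begin{proof}
By \eqref{factor}, the quotient of two of the determinants is $\pm e^{b(s-1/2)}$ for some $b$. This contributes $-be^{-t/4}/\sqrt{16\pi t}$ to \eqref{trace}. Only integer powers of $t$ occur in the expansion, so $b=0$. Since $\Phi(\frac12)^2=\mathrm{Id}$, the trace of $\Phi(\frac12)$ takes finitely many values, and we choose a subsequence on which it is constant.
\end{proof}

Along this subsequence all the $a_k$ are constant. Writing $K$ for the Gauss curvature, the first three give the area $A$, the Euler characteristic, and
\[
B=\int_MK^2\,dA.
\]
In particular the surfaces are diffeomorphic. For $k\ge3$ we have \cite{OPS2,Gil}
\begin{equation}\label{heat}
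a_k(g)=c_k\int_M|\nabla^{k-2}K|^2\,dA+\int_MQ_k\,dA,\qquad c_k\ne0.
\end{equation}
Here $Q_k$ is a universal sum of contractions of products $\prod_\nu\nabla^{j_\nu}K$ with $j_\nu\le k-3$ and $\sum_\nu(j_\nu+2)=2k$. The integrations by parts leading to \eqref{heat} are valid because $K$ is constant near infinity.

We now interpret $T(g)$ through the wave equation, as in Lax and Phillips \cite{LP}. Fix $m_1\in C_c^\infty((0,1))$ with $m_1\ge0$ and $\int m_1=1$. For $0<\delta\le1$ put
\begin{equation}\label{moll}
m(\xi)=\delta^{-1}m_1(\xi/\delta),\qquad a(\xi)=\int_{-\infty}^\xi m,\qquad\text{so that}\quad\|m\|_2+\|m'\|_2\le C\delta^{-3/2}.
\end{equation}
Choose a cusp, say the $j$th. Let $U$ be the solution of
\[
(\partial_t^2+\Delta-\tfrac14)U=0
\]
which for $t\ll0$ equals $\eta^{1/2}a(t+\log\eta)$ in that cusp and vanishes elsewhere.

\begin{lemma}\label{echo}
In the $j$th cusp, $\partial_tU$ and its gradient are $O(e^{|t|}\eta^N)$ for some $N$, and the zeroth Fourier coefficient of $U$ is
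\[
\eta^{1/2}\big(a(t+\log\eta)+b(t-\log\eta)\big),\qquad\text{where } b(\xi)=0\ \text{ for }\xi<-2T(g).
\]
If $g$ is hyperbolic on $\{\eta\ge Y\}$ in every cusp, then $T(g)\le\log Y$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ high in the $j$th cusp. Then $U_1=U-\chi\eta^{1/2}a(t+\log\eta)$ vanishes for $t\ll0$. It solves the wave equation with a source that is compactly supported in $M$ and has bounded derivatives. By the spectral theorem, every $\|\partial_t^k\Delta^lU_1\|_{L^2}$ is $O(e^{|t|})$. The pointwise bounds follow from the Sobolev embedding on discs of radius $1/(2\eta)$.

In the $k$th cusp the zeroth coefficient of $\eta^{-1/2}U_1$ solves the one-dimensional wave equation. It thus has the form $b_k(t-\log\eta)$ at large heights, with $b_k$ exponentially bounded. By finite propagation speed, $b_k(\xi)=0$ for $\xi<-2\log Y$.

Write $\wh a(\kappa)=\int e^{-\kappa t}a(t)\,dt$. For $\operatorname{Re}\kappa\ge2$, the function $E_j(\cdot,\frac12+\kappa)$ is characterized by its equation and the condition $E_j-\chi\eta^{1/2+\kappa}\in L^2$. Hence $\wh U=\wh aE_j$, and
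\[
\wh b_k(\kappa)=\wh a(\kappa)\,\Phi_{jk}(\tfrac12+\kappa).
\]
For real $\kappa$ we have $e^{-\delta\kappa}\le\kappa\wh a(\kappa)\le1$. As $\delta$ is arbitrary, this gives $T(g)\le\log Y$.

Finally let $T'>T(g)$. The function $e^{-2T'\kappa}\wh b_j(\kappa)$ has exponential type in $\operatorname{Re}\kappa\ge2$, and it is bounded on the boundary line and on the real axis. By the Phragm\'en--Lindel\"of theorem it is bounded. By the Paley--Wiener theorem, $b=b_j$ vanishes for $\xi<-2T'$.
\end{proof}

For $s>1$ the norm of $\Phi(s)$ is its spectral radius, so $T$ is constant on an isoscattering family. If $n=1$, then $T$ is constant on an isoresonant family by Lemma~\ref{pair}. It is finite by Lemma~\ref{echo}. Thus \emph{Theorem~\ref{general} implies Theorem~\ref{main}.}

From now on we fix a sequence as in Theorem~\ref{general}, pass to the subsequence of Lemma~\ref{pair}, and let $g$ denote any of its members. Constants $C,c>0$ are independent of $g$.

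\section{$L^2$-estimates for the conformal factor in a cusp}

We first need a conformal chart that reaches far below the exactly hyperbolic region. Call a function on a cusp \emph{negligible} if it and all its derivatives are $O(y^{-N})$ for every $N$ as the height $y$ tends to infinity. In this notion only, the constants may depend on $g$.

\begin{lemma}\label{chart}
Each cusp has a neighborhood $\Omega$ with a holomorphic coordinate $z=x+iy$ mapping it onto a half-cylinder $\R/\Z\times(y_b,\infty)$, such that $z-w$ is negligible and
\begin{gather}
\Area(\Omega)\le\min(1,A/3),\qquad\int_\Omega|K|\,dA\le1,\label{small}\\
\Area\{y>y_b+D\}\ge c(1+D)^{-2}\quad\text{for all }D\ge0.\label{deep}
\end{gather}
\end{lemma}

No bound on $y_b\in\R$ is asserted at this stage.

\begin{proof}
Let $\Omega_t=\{\eta>e^{-t}\}$ for $t\le t_0\ll0$. For $t>t_0$, let $\Omega_t$ be the open $(t-t_0)$-neighborhood of $\Omega_{t_0}$. Write $\cA(t)$ for its area and $L(t)$ for the length of its boundary. We use the Fiala--Hartman theory of parallel curves; see \cite{Har} and \cite[Chapters 4 and 5]{SST}. It says that $\cA$ is absolutely continuous with $\cA'=L$, that for almost every $t$ the boundary is a finite union of disjoint piecewise smooth Jordan curves, and that as measures
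\[
dL\le\Big(2\pi\chi(\Omega_t)-\int_{\Omega_t}K\,dA\Big)dt.
\]
While $\cA(t)<A$, the domain $\Omega_t$ is connected, has one puncture, and has non-empty boundary. So $\chi(\Omega_t)\le0$, with equality only for a punctured disc. Hence $dL\le\sqrt{B\cA}\,dt$. Multiplying by $2L$ and integrating from $-\infty$ gives
\[
L^2\le C_0\cA^{3/2},\qquad C_0=\tfrac43\sqrt B.
\]

Choose $\eps\le\min(1,A/3)$ with $B\eps\le1$ and $C_0\sqrt\eps\le1$. Suppose $\chi(\Omega_t)\le-1$ for almost all $t$ with $\eps/2\le\cA(t)\le\eps$. Then $dL\le-5\,dt$ for these $t$, so the area gained is at most $C_0\eps^{3/2}/10<\eps/2$, which is absurd. Thus there is $t_*$ with $\eps/2\le\cA(t_*)\le\eps$ such that $\Omega=\Omega_{t_*}$ is a punctured disc. It satisfies \eqref{small}.

Let $\zeta$ map $\Omega$ conformally onto the punctured unit disc. Both $\zeta$ and $e^{2\pi iw}$ are holomorphic coordinates at the puncture. We may therefore write $\zeta=\text{const}\cdot e^{2\pi iz}$ with $z-w=O(e^{-2\pi y})$.

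For \eqref{deep}, take $t<t_*$ and put $H=\cA(t)^{-1/2}-\cA(t_*)^{-1/2}$. Consider the function equal to $H$ on $\Omega_t$, and to $\cA(\tau)^{-1/2}-\cA(t_*)^{-1/2}$ on $\partial\Omega_\tau$ for $t\le\tau\le t_*$. Its Dirichlet integral is
\[
\int_t^{t_*}\frac{L^3}{4\cA^3}\,d\tau\le\frac{C_0H}2 .
\]
So the capacity of $\Omega_t$ in $\Omega$ is at most $C_0/(2H)$. By Gr\"otzsch's theorem \cite{Ahl}, a continuum joining $0$ to the circle $|\zeta|=e^{-2\pi D}$ has capacity at least $2\pi/\log(4e^{2\pi D})\ge1/(1+D)$ in the unit disc. Choosing $t$ so that $H=C_0(1+D)$, we get $\Omega_t\subset\{y>y_b+D\}$ and $\cA(t)\ge c(1+D)^{-2}$.
\end{proof}

In this chart write
\[
g=e^{2u}(dx^2+dy^2),\qquad u=u_0(y)+u_\perp,\qquad u_0=\int_0^1u\,dx,\qquad f=e^{u_0}.
\]
Then $u+\log y$ is negligible, and $-(\partial_x^2+\partial_y^2)u=F$ with $F=Ke^{2u}$. By \eqref{small}, $\|F\|_{L^1(dxdy)}\le1$, so $|u_0'|\le1$. Together with Jensen's inequality and the area bound, this gives $f\le C$. The next lemma says that a thin cusp is nearly rotationally symmetric. We write $\partial$ for derivatives in $x$ and $y$.

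\begin{lemma}\label{perp}
There is $D_*$, independent of $g$, such that if $y_1=y_b+D$ with $D\ge D_*$ and $f(y_1)\ge e^{-D}$, then
\[
|u_\perp|\le Cf\ \text{ for }y\ge y_1,\qquad\int_{y>y_1}f^{-2}\big(u_\perp^2+|\partial u_\perp|^2+|\partial^2u|^2\big)\,dxdy\le C.
\]
\end{lemma}

\begin{proof}
Translate $y$ so that $y_b=0$. Choose $y'\in(0,1)$ with $\int e^{2u(x,y')}dx\le1$. Then $-2D\le u_0(y')\le0$, and so
\[
\int|u_\perp(x,y')|\,dx\le2\int u_+(x,y')\,dx+2|u_0(y')|\le1+4D.
\]
On $\{y>y'\}$ write $u_\perp=G+H$, where $G=\Gamma*(F1_{y>y'})$ and
\[
\Gamma(x,y)=-\frac1{2\pi}\log\big|1-e^{2\pi i(x+i|y|)}\big|
\]
is the Green function of the cylinder on the non-zero Fourier modes. The function $H$ is bounded and harmonic, has mean zero on circles, and has $L^1$-norm at most $CD$ on $\{y=y'\}$. Hence $|H|\le CDe^{-2\pi y}$ for $y\ge2$. If $D_*$ is large, then $|H|\le1$ for $y\ge D/2-1$.

Let $\Sigma_l=\{l\le y\le l+1\}$ and $\kappa_l=\|K\|_{L^2(\Sigma_l,dA)}$. Since $\|F\|_1\le1$ and $e^{6|\Gamma|}$ is integrable on each band, Jensen's inequality gives $\int_{\Sigma_l}e^{6|G|}\le C$, as in Brezis and Merle \cite{BM}. Writing $F=(Ke^u)e^u$, we obtain
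\[
\|F\|_{L^{3/2}(\Sigma_l)}\le Cf(l)\kappa_l\qquad(l\ge D/2-1).
\]
The $L^3$-norm of $\Gamma$ on $\Sigma_l$ is $O(e^{-2\pi|l|})$. So for $l\ge D-3$,
\[
\sup_{\Sigma_l}|u_\perp|\le C\sum_{l'\ge D/2-1}e^{-2\pi|l-l'|}f(l')\kappa_{l'}+Ce^{-2\pi(l-D/2)}+CDe^{-2\pi l}.
\]
From $|u_0'|\le1$ we have $f(l')\le e^{|l-l'|}f(l)$ and $f(l)\ge ce^{-l}$. The right side is therefore at most $Cf(l)\kappa'_l$, where
\[
\kappa'_l=e^{-l}+\sum_{l'}e^{-|l-l'|}\kappa_{l'},\qquad\sum_l(\kappa'_l)^2\le C(1+B).
\]
This proves the first estimate. In particular $u_\perp$ is bounded, so $\|F\|_{L^2(\Sigma_l)}\le Cf(l)\kappa_l$. The second estimate follows from the interior $H^2$-estimate for $u_\perp$ and from $u_0''=-\int F\,dx$.
\end{proof}

\section{The shape of a cusp without early echo}

This section replaces the assumption of a common end by the following statement.

\begin{proposition}\label{shape}
There is $y_0>0$, independent of $g$, such that the charts of Lemma~\ref{chart} contain the sets $\{y\ge y_0\}$ and these $n$ sets are disjoint. On each of them
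\[
|u+\log y|\le Cy^{-1/5},\qquad\int_{y>y_0}\big(|\partial u|^2+|\partial^2u|^2\big)\,dxdy\le C.
\]
\end{proposition}

Fix a cusp. Define $r$ by $dr=f\,dy$ and $r-\log y\to0$ at infinity, so that
\[
g=e^{2u_\perp}(dr^2+f^2dx^2).
\]
Let $h$ be the solution of $h_{yy}=-f^2h/4$ for which $h-\sqrt y$ is negligible. Where $h>0$, put
\[
Z=fh^2,\qquad q=\frac{Z_r}{2Z},\qquad p=\frac{h_r}h-\frac12,\qquad\mu(r)=\|q\|_{L^1(r,\infty)}.
\]
Norms of $q$ are taken with respect to $dr$. For the hyperbolic cusp $Z=1$ and $q=p=0$. In general $Z-1$, $q$ and $p$ are negligible.

Call a level $r_1=r(y_1)$ \emph{good} if $y_1$ satisfies the hypotheses of Lemma~\ref{perp}, if $h>0$ on $[r_1,\infty)$, and if
\begin{equation}\label{good}
\|q\|_{L^2(r,\infty)}\le e^{-r/5}\qquad\text{for all }r\ge r_1.
\end{equation}
All sufficiently high levels are good, and every level above a good one is good. We will show that a level $r_*>\sup_iT(g_i)$, independent of $g$, is good. We enlarge $r_*$ finitely many times below. The constants in the next three lemmas do not depend on this choice.

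\begin{lemma}\label{apriori}
Let $r_1\ge r_*$ be good. Then $y_1-y_b\ge ce^{r_1/2}-1$. For $r\ge r_1$ we have $\mu(r)\le Ce^{-r/5}$ and
\begin{gather}
|p|+|\log Z|\le C\mu,\qquad|\log(fe^r)|\le C\Big(\mu(r)+\int_r^\infty\mu\Big),\label{profile}\\
\|q_r\|_{L^2(r,r+2)}\le Ce^{r/2}.\label{qprime}
\end{gather}
Moreover, the following holds with $\gamma=3/2$:
\begin{equation}\label{Hgamma}
\sup_x|u_\perp(x,r)|\le C_\gamma e^{(1/2-\gamma)r},\qquad\Big(\int_r^{r+1}\!\!\int_0^1u_\perp^2\,dx\,dr'\Big)^{1/2}\le C_\gamma e^{-\gamma r}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\mu$ follows from \eqref{good}. The equation for $h$ reads $f^{-1}(fh_r)_r=-h/4$. Since
\begin{equation}\label{P}
P:=f_r/f=-1+2(q-p),
\end{equation}
it is equivalent to $p_r=p+p^2-q-2qp$. Thus
\[
p(r)=\int_r^\infty e^{r-s}(q+2qp-p^2)\,ds.
\]
As $\mu$ is small, a continuity argument from infinity gives $|p|\le2\mu$. Now $\log Z=-2\int_r^\infty q$ and $\log h=r/2-\int_r^\infty p$, which proves \eqref{profile}.

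In particular $f$ is comparable to $e^{-r}$, and Lemma~\ref{perp} gives \eqref{Hgamma} with $\gamma=3/2$. It follows that $\Area\{y>y_1\}\le Ce^{-r_1}$, and \eqref{deep} gives the lower bound for $y_1-y_b$.

Finally, $P_r+P^2=f^{-2}u_0''$, and $\int(f^{-2}u_0'')^2f\,dr\le C$ by Lemma~\ref{perp}. With norms on $(r,r+2)$, equation \eqref{P} and the equation for $p$ give
\[
\|q_r\|_2\le Ce^{r/2}+C\|q\|_\infty\|q\|_2\le Ce^{r/2}+C\|q\|_2\|q_r\|_2 .
\]
The last term can be absorbed because $\|q\|_2$ is small.
\end{proof}

We next describe waves in the symmetrized cusp. For a good level $r_1\ge r_*$ and $m$ as in \eqref{moll}, consider on $\R\times[r_1,\infty)$ the system
\begin{equation}\label{system}
\begin{aligned}
\alpha(t,r)&=m(t+r)-\int_r^\infty q(s)\beta(t+r-s,s)\,ds,\\
\beta(t,r)&=\int_{r_1}^rq(s)\alpha(t-r+s,s)\,ds .
\end{aligned}
\end{equation}
Since $\mu(r_1)\le1/2$, iteration converges in $L^\infty$ and in the norm $\sup_r\|\cdot\|_{L^2(dt)}$, and it commutes with $\partial_t$. The solution vanishes for $t+r<0$, and satisfies $\alpha_t-\alpha_r=-q\beta$ and $\beta_t+\beta_r=q\alpha$. Therefore the equations
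\[
\partial_tv_0=Z^{-1/2}(\alpha+\beta),\qquad\partial_rv_0=Z^{-1/2}(\alpha-\beta)
\]
define a function $v_0$, vanishing for $t+r<0$, such that
\begin{equation}\label{v0}
\partial_t^2v_0=Z^{-1}\partial_r(Z\partial_rv_0),\qquad\sup_r\big(\|\partial_tv_0\|_{L^2(dt)}+\|\partial_t^2v_0\|_{L^2(dt)}\big)\le C\delta^{-3/2}.
\end{equation}
The echo of the symmetrized cusp is
\[
\beta_\infty(\xi)=\lim_{r\to\infty}\beta(\xi+r,r).
\]
Replacing $\alpha(t,r)$ by $m(t+r)$ in the second line of \eqref{system} gives a function of norm at most $\|q\|_{L^2(r_1,\infty)}$, by Young's inequality. This function differs from $\beta$ by at most $\mu(r_1)^2$ times the norm of $\beta$. Hence
\begin{equation}\label{born}
\Big\|\beta_\infty(\xi)-\int_{r_1}^\infty q(s)m(\xi+2s)\,ds\Big\|_{L^2(d\xi)}\le2\mu(r_1)^2\|q\|_{L^2(r_1,\infty)}.
\end{equation}

To allow for the true speed of propagation, put
\[
\wt r=r+\int_r^\infty\sup_x|u_\perp(x,s)|\,ds,\qquad\wt r_1=\wt r(r_1).
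\]
This is an increasing function of $r$ with $|\nabla\wt r|_g\le1$ and $0\le\wt r-r\le Ce^{-r}\le1/2$.

\begin{lemma}\label{compare}
Let $r_1\ge r_*$ be good, and suppose that \eqref{Hgamma} holds for $r\ge r_1$ with some $\gamma\ge3/2$. Then
\[
\|\beta_\infty\|_{L^2(-\infty,-2\wt r_1)}\le C_\gamma\delta^{-3/2}e^{-\gamma r_1}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the wave of Lemma~\ref{echo}, and set
\[
W=U/h-v_0,\qquad V=\tfrac14(1-e^{-2u_\perp}).
\]
We have $\Delta h=e^{-2u_\perp}h/4$ and $h^{-2}\dive(h^2\nabla v_0)=e^{-2u_\perp}\partial_t^2v_0$. Hence
\begin{equation}\label{Weq}
\partial_t^2W-h^{-2}\dive(h^2\nabla W)=V\,(W+v_0-4\partial_t^2v_0).
\end{equation}
Consider the region
\[
\cD=\{r\ge r_1,\ -\wt r\le t\le\wt r-2\wt r_1\},
\]
with time slices $\cD_t$. By finite propagation speed, $W$ vanishes for $t<-\wt r$. Let
\[
\cE(t)^2=\int_{\cD_t}\big(|\partial_tW|^2+|\nabla W|^2\big)h^2dA.
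\]
The measure $h^2dA=Ze^{2u_\perp}dr\,dx$ is comparable to $dr\,dx$. Since $z-w$ and $q$ are negligible, $\cE$ is locally bounded and tends to $0$ as $t\to-\infty$. Since $|\nabla\wt r|\le1$, no energy enters through $\{t=\wt r-2\wt r_1\}$. So \eqref{Weq} gives
\begin{equation}\label{energy}
\cE(t)\le C\int_{-\infty}^t\|V(W+v_0-4\partial_t^2v_0)\|_{L^2(\cD_{t'},\,drdx)}\,dt'.
\end{equation}

We split the norm over the slabs $r_1+j\le r\le r_1+j+1$, $j\ge0$. The $j$th slab meets $\cD_{t'}$ only for $t'$ in an interval of length $2(j+1)$. Put $\cE_*=\sup_{t'\le t}\cE(t')$. Integrating $\partial_tW$ from $t=-\wt r$ shows that the $L^2$-norm of $W$ on this part of $\cD_{t'}$ is at most $C(j+1)\cE_*$. Also $|V|\le Ce^{-r_1-j}$ there. So the term $VW$ contributes at most
\[
C\sum_j(j+1)^2e^{-r_1-j}\,\cE_*\le\tfrac12\cE_*
\]
to \eqref{energy}, if $r_*$ is large.

For the other terms we use the $L^2$-bound in \eqref{Hgamma}, the bound \eqref{v0} at each fixed $r$, and the Cauchy--Schwarz inequality in time. On the $j$th slab \eqref{v0} also gives $|v_0|\le C(j+1)^{1/2}\delta^{-3/2}$. These terms contribute at most
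\[
C_\gamma\delta^{-3/2}\sum_j(j+1)^{3/2}e^{-\gamma(r_1+j)}.
\]
We conclude that $\cE(t)\le C_\gamma\delta^{-3/2}e^{-\gamma r_1}$ for all $t$.

Now fix $\xi<-2\wt r_1$, and let $t\to\infty$ with $r=t-\xi$. These points lie in $\cD$ for large $t$. Since $\xi<-2T(g)$, Lemma~\ref{echo} shows that the zeroth Fourier coefficient of $\partial_tU$ in the coordinate $w$ vanishes near them. By the pointwise bounds of that lemma, and because $z-w$ is negligible, $\int\partial_t(U/h)\,dx\to0$. On the other hand $\partial_tv_0\to\beta_\infty(\xi)$. Thus $\int\partial_tW\,dx\to-\beta_\infty(\xi)$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{lemma}\label{strip}
Under the hypotheses of Lemma~\ref{compare},
\[
\|q\|_{L^2(r_1,r_1+1)}\le C_\gamma e^{-(4\gamma-3)r_1/10}+C\mu(r_1)^2\|q\|_{L^2(r_1,\infty)}.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\wt r_1-r_1$ and $\overline q(r)=\int q(r+\sigma+s/2)m(s)\,ds$. For $\xi=-2(r+\sigma)$ with $r\ge r_1$, the integral in \eqref{born} equals $\overline q(r)/2$. By \eqref{born} and Lemma~\ref{compare},
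\[
\|\overline q\|_{L^2(r_1,\infty)}\le C_\gamma\delta^{-3/2}e^{-\gamma r_1}+C\mu(r_1)^2\|q\|_{L^2(r_1,\infty)}.
\]
By \eqref{qprime},
\[
\|q-\overline q\|_{L^2(r_1,r_1+1)}\le C(\sigma+\delta)e^{r_1/2}.
\]
Take $\delta=e^{-(2\gamma+1)r_1/5}$. Then $\sigma\le C_\gamma e^{(1/2-\gamma)r_1}\le C_\gamma\delta$. Both $\delta^{-3/2}e^{-\gamma r_1}$ and $\delta e^{r_1/2}$ equal $e^{-(4\gamma-3)r_1/10}$.
\end{proof}

We can now descend to a uniform level. The second assertion below is what will control the modulus of the annulus removed by the surgery.

\begin{lemma}\label{descend}
If $r_*$ is large enough, independently of $g$, then $r_*$ is good and $|y(r_*)|\le C$.
\end{lemma}

\begin{proof}
Let $r_1\ge r_*$ be good. Apply Lemma~\ref{strip} with $\gamma=3/2$ at the levels $r,r+1,\dots$ and sum. For all $r\ge r_1$ we get
\[
\|q\|_{L^2(r,\infty)}\le Ce^{-3r/10}+Ce^{-3r/5}\le\tfrac12e^{-r/5},
\]
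if $r_*$ is large. By Lemma~\ref{apriori}, the remaining conditions in the definition of a good level also hold strictly at $r_1$, and $h$ is bounded below. So the set of good levels is non-empty, open and closed in $[r_*,\infty)$. Hence $r_*$ is good. We now fix $r_*$, and allow constants to depend on it.

Consider \eqref{system} with $r_1=r_*$ and $\delta=1$. Let $r'\ge r_*$. In the region $t-r<-2r'$ the system involves only values in that region, and these vanish for $r<r'$. So for $\xi<-2r'$, the function $\beta_\infty$ agrees with the one obtained from $r_1=r'$. Lemma~\ref{compare} therefore gives
\[
\|\beta_\infty\|_{L^2(-\infty,-2r'-1)}\le Ce^{-3r'/2}\qquad(r'\ge r_*).
\]
Also $\|\beta_\infty\|_{L^2(\R)}\le C$. Denote by a hat the Laplace transform in time at $\kappa=1/2$. Summing over intervals of length $2$, we find
\[
|\wh\beta_\infty|\le\int e^{-\xi/2}|\beta_\infty|\,d\xi\le C+C\sum_{j\ge0}e^{j}e^{-3j/2}\le C .
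\]

Put $\psi=h\wh v_0$. By \eqref{v0} and the equation for $h$, we have $\psi_{yy}=0$. By \eqref{system}, the functions $\wh\alpha-e^{r/2}\wh m$ and $\wh\beta-e^{-r/2}\wh\beta_\infty$ are negligible. Since $\wh v_0=2Z^{-1/2}(\wh\alpha+\wh\beta)$, the affine function $\psi$ must be
\[
\psi=2(\wh m\,y+\wh\beta_\infty).
\]
At $r=r_*$ we have $\beta=0$, so $\partial_r\wh v_0=\wh v_0/2$ and $\psi_r=(1+p)\psi$. As $\psi_r=2\wh m/f$, this says
\[
y(r_*)=\frac1{f(r_*)(1+p(r_*))}-\frac{\wh\beta_\infty}{\wh m}.
\]
The right side is bounded by \eqref{profile} and because $\wh m\ge e^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shape}]
By Lemma~\ref{descend} and \eqref{profile},
\[
y=y(r_*)+\int_{r_*}^r\frac{ds}{f}=e^r+O(e^{4r/5}).
\]
So we can choose $y_0>0$ uniformly such that $y\ge y_0$ implies $r>r_*+1$. There we have $|u+\log y|\le|u_\perp|+|\log(fy)|\le Cy^{-1/5}$. The integral bound follows from Lemma~\ref{perp} and from $\int(u_0')^2dy=\int P^2f\,dr\le C$.

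It remains to prove disjointness. Let $N_j=\{r>r_*\}$ and $N_j'=\{r>r_*+1\}$ in the $j$th chart, and suppose that $N_j'$ meets $N_k'$ with $j\ne k$. The set $N_j'$ is connected and contains an end that $N_k'$ does not, so it meets the loop $\partial N_k'$. This loop has length at most $Ce^{-r_*}<1/2$, while $N_j'$ is at distance at least $1/2$ from $M\setminus N_j$. So the loop lies in the punctured disc $N_j$. One of its two sides is then contained in $N_j$, and it cannot be $N_k'$. Thus $M=N_j\cup N_k'$, contradicting \eqref{small}.
\end{proof}

\section{Conformal surgeries and the determinant}

Let $\overline M$ be the closed Riemann surface obtained by filling in the punctures. For smooth metrics $g_2=e^{2\psi}g_1$ on $\overline M$, with areas $A_1$ and $A_2$, Polyakov's formula \cite{OPS1} reads
\begin{equation}\label{polyakov}
\log\frac{\det\Delta_{g_1}}{A_1}-\log\frac{\det\Delta_{g_2}}{A_2}=\frac1{12\pi}\int\psi\,(K_1dA_1+K_2dA_2).
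\end{equation}
We use the surgery theorem of Albin, Aldana and Rochon in the following form.

\begin{theorem}[{\cite[Theorem 5.2]{AAR}}]\label{surgery}
Let $g$ and $g'$ be metrics with cusps on $M$ that have the same area and coincide near infinity. Multiply both by the same conformal factor, equal to $1$ outside the common ends, so as to obtain smooth metrics $\overline g$ and $\overline g'$ on $\overline M$. Then $\det\Delta_{\overline g}/\det\Delta_{\overline g'}$ equals the relative determinant $\det(\Delta_g,\Delta_{g'})$.
\end{theorem}

The statement in \cite{AAR} concerns a particular cap, applied to one cusp at a time. By \eqref{polyakov} and the equality of areas, the quotient does not depend on the choice of caps. The relative determinant is defined through the Mellin transform of the relative heat trace. By Lemma~\ref{pair}, it equals $1$ for any two members of our family.

Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. By \emph{capping at height $L$} we mean replacing $u$ by
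\[
(1-\chi(y-L))\,u-\chi(y-L)\big(\log L+2\pi(y-L)\big).
\]
The new metric is flat and smooth near the puncture in the coordinate $e^{2\pi iz}$. Let $g^\flat$ be obtained by capping every cusp at the fixed height $y_0+1$, in the charts of Proposition~\ref{shape}. For $Y$ large, depending on $g$, let $g^Y$ be obtained by capping every cusp at height $Y$ in the exact coordinate $w$.

\begin{proposition}\label{low}
The closed surfaces $(\overline M_i,g_i^\flat)$ satisfy
\[
c\le\Area(g_i^\flat)\le C,\qquad\int (K^\flat)^2\,dA^\flat\le C,\qquad|\log\det\Delta_{g_i^\flat}|\le C.
\]
\end{proposition}

\begin{proof}
The first two bounds follow from Proposition~\ref{shape}. For the third, we compare $g^Y$ with $g^\flat$. Write them in one chart as $e^{2u^Y}|dz|^2$ and $e^{2u^\flat}|dz|^2$. They agree near $y=y_0$, and both $\partial_yu^Y$ and $\partial_yu^\flat$ tend to $-2\pi$ at infinity. By Green's formula, this chart contributes to the integral in \eqref{polyakov} the amount
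\[
\lim_{L\to\infty}\Big[\int_{y_0<y<L}\big(|\partial u^Y|^2-|\partial u^\flat|^2\big)\,dxdy+4\pi\int_0^1(u^Y-u^\flat)(x,L)\,dx\Big].
\]
We use Proposition~\ref{shape} and the fact that $z-w$ is negligible. If $Y$ is large enough, depending on $g$, then for $L\gg Y$
\begin{gather*}
\int_{y_0<y<L}|\partial u^Y|^2=4\pi^2(L-Y)+O(1),\qquad\int_{y_0<y<L}|\partial u^\flat|^2=4\pi^2L+O(1),\\
(u^Y-u^\flat)(x,L)=2\pi Y-\log Y+O(1),
\end{gather*}
where each $O(1)$ is bounded independently of $g$ and $Y$. The contribution is thus $4\pi^2Y-4\pi\log Y+O(1)$. Summing over the cusps,
\begin{equation}\label{cost}
\log\det\Delta_{g^\flat}=\log\det\Delta_{g^Y}+\frac n3(\pi Y-\log Y)+O(1).
\end{equation}

Given $i$, choose $Y$ large enough for both $g_1$ and $g_i$, and identify $M_i$ with $M_1$ by a diffeomorphism that is an isometry on the ends. Theorem~\ref{surgery} gives $\det\Delta_{g_i^Y}=\det\Delta_{g_1^Y}$. By \eqref{cost}, $\log\det\Delta_{g_i^\flat}-\log\det\Delta_{g_1^\flat}$ is bounded.
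\end{proof}

The next lemma is the first part of the argument of \cite{OPS2}. We recall the proof, since our closed surfaces are not isospectral.

\begin{lemma}\label{ops}
After passing to a subsequence and pulling back to a fixed surface $\overline M$, we have $g_i^\flat=e^{2\psi_i}\sigma_i$, where the $\sigma_i$ have constant curvature and converge in $C^\infty$, and the $\psi_i$ are bounded in $H^2(\overline M)$.
\end{lemma}

\begin{proof}
Write $g_i^\flat=e^{2\psi}\sigma$, with $\sigma$ of unit area and constant curvature $K_\sigma$. By \eqref{polyakov} and Proposition~\ref{low},
\begin{equation}\label{height}
-\log\det\Delta_\sigma+\frac1{12\pi}\Big(\int|\nabla\psi|^2dA_\sigma+2K_\sigma\int\psi\,dA_\sigma\Big)\le C.
\end{equation}
Jensen's inequality gives $\int\psi\le C$. In positive genus $K_\sigma\le0$, and $-\log\det\Delta_\sigma$ is a proper function on the moduli space that is bounded below \cite{OPS1,OPS2,Wol}. So $\sigma$ stays in a compact set modulo diffeomorphisms, and $\int|\nabla\psi|^2\le C$.

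On the sphere $K_\sigma=4\pi$. We use a M\"obius transformation to put the center of mass of $e^{2\psi}dA_\sigma$ at the origin. Aubin's inequality \cite{Aub} then gives
\[
\log\int e^{2\psi}\le\frac3{16\pi}\int|\nabla\psi|^2+2\int\psi+C,
\]
and \eqref{height} again bounds $\int|\nabla\psi|^2$.

In all cases, the Moser--Trudinger inequality and the lower bound on the area show that $\psi$ is bounded in $H^1$ and that $e^\psi$ is bounded in $L^6$. Thus $\Delta_\sigma\psi=(K^\flat e^\psi)e^\psi-K_\sigma$ is bounded in $L^{3/2}$. It follows that $\psi$ is bounded in $L^\infty$, and then by the same equation in $H^2$.
\end{proof}

\section{Compactness of families of isoresonant surfaces}

We first put all the cusps in the same position. Let $\zeta=e^{2\pi iz}$. On each disc $\{y>y_0\}\cup\{\zeta=0\}$, the metric $g_i^\flat$ is uniformly comparable to $|d\zeta|^2$, and hence so is $\sigma_i$. The conformal factor of $\sigma_i$ in this coordinate is therefore a bounded solution of Liouville's equation, and is bounded in $C^\infty$ on compact subsets.

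It follows that, along a subsequence, the $n$ embeddings of these discs into $\overline M$ converge smoothly on compact subsets to embeddings with disjoint images. After composing with diffeomorphisms of $\overline M$ that tend to the identity in $C^\infty$, we may assume that the embeddings are independent of $i$ on $\{y\ge y_0+\frac12\}$. Let $M$ be the complement of the $n$ centers.

Let $\wh g_i$ be the metric on $M$ that equals $\sigma_i$ outside the sets $\{y>y_0+2\}$ and equals $y^{-2}|dz|^2$ on $\{y\ge y_0+3\}$. In between, we interpolate the conformal factors with a fixed cut-off function. The $\wh g_i$ converge smoothly and coincide near infinity. We have
\[
g_i=e^{2\varphi_i}\wh g_i .
\]
By Lemma~\ref{ops} and Proposition~\ref{shape}, the $\varphi_i$ are bounded in $H^2$ on compact sets and satisfy $|\varphi_i|\le Cy^{-1/5}$ in the ends. They are therefore \emph{uniformly bounded and uniformly equicontinuous} on $M$. This will take the place of a global Sobolev inequality.

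We drop the index $i$. Below, $\wh\nabla$, $\wh\Delta$, the Sobolev norms, and the measure when not indicated refer to $\wh g$. Each $\varphi$ is negligible at infinity, so its Sobolev norms are finite.

\begin{lemma}\label{gn}
Let $k\ge2$ and $S=1+\sum_{l=1}^{k-1}|\wh\nabla^l\varphi|^{1/l}$. For every $\eps>0$,
\[
\int_MS^{2k}\le\eps\|\varphi\|_{H^k}^2+C_{k,\eps}.
\]
Moreover, $\|\varphi\|_{H^k}^2\le C_k\big(1+\|\wh\nabla^{k-2}\wh\Delta\varphi\|_{L^2}^2\big)$.
\end{lemma}

\begin{proof}
On a Euclidean disc of radius $\varrho$ on which $\varphi$ has oscillation at most $\omega$, the Gagliardo--Nirenberg inequality \cite{Nir} gives, for $1\le l<k$,
\[
\int|\partial^l\varphi|^{2k/l}\le C_k\,\omega^{2k/l-2}\int|\partial^k\varphi|^2+C_k\,\omega^{2k/l}\varrho^{2-2k}.
\]
The exponent $2k/l-2$ is positive. By equicontinuity, $\omega$ is as small as we wish once $\varrho$ is small. We cover a compact part of $M$ by small coordinate discs with bounded overlap, and sum.

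In an end, we lift $\varphi$ to the hyperbolic plane, apply the inequality on hyperbolic discs of radius $\varrho$, and integrate over the centers in a fundamental domain. By Fubini's theorem, this turns each integral over a disc into the area of the disc times an integral over the end. The constant terms remain bounded because the end has finite area. This proves the first inequality.

The same procedure, applied to the interior elliptic estimate, gives
\[
\|\varphi\|_{H^k}^2\le C_k\big(\|\wh\nabla^{k-2}\wh\Delta\varphi\|_{L^2}^2+\|\varphi\|_{H^{k-1}}^2\big).
\]
The last term is at most $C\int S^{2k}$, which can be absorbed.
\end{proof}

\begin{proposition}\label{sobolev}
For every $k$, we have $\|\varphi\|_{H^k}\le C_k$.
\end{proposition}

\begin{proof}
Let $k\ge3$. We have $K=e^{-2\varphi}(\wh K+\wh\Delta\varphi)$. Give $\wh\nabla^l\varphi$ weight $l$. Then $e^{2\varphi}\nabla^jK$ is a polynomial in the derivatives of $\varphi$, with bounded coefficients and of weight at most $j+2$. Its only term containing derivatives of order $j+2$ is $\wh\nabla^j\wh\Delta\varphi$. Since $\varphi$ is bounded,
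\[
|Q_k|\le C_kS^{2k},\qquad|\wh\nabla^{k-2}\wh\Delta\varphi|\le C_k\big(|\nabla^{k-2}K|+S^k\big).
\]
By \eqref{heat} and Lemma~\ref{gn},
\[
\|\varphi\|_{H^k}^2\le C_k\Big(|a_k(g)|+\int S^{2k}\Big)\le C_k\big(|a_k(g)|+\eps\|\varphi\|_{H^k}^2+C_{k,\eps}\big).
\]
The number $a_k(g)$ is the same for the whole family, and it suffices to take $\eps$ small.
\end{proof}

It remains to obtain decay in the ends, for which we use the echo a second time.

\begin{proof}[Proof of Theorem~\ref{general}]
A unit disc at height $y$ in the hyperbolic plane covers each point of the end at most $Cy$ times. So Proposition~\ref{sobolev} and the Sobolev embedding on such discs give
\begin{equation}\label{growth}
|\wh\nabla^l\varphi|\le C_l\,y^{1/2}\qquad\text{for all }l.
\end{equation}
The vector field $\partial_x$ has length $1/y$, and $u_\perp$ is $\varphi$ minus its mean in $x$. Hence
\[
|u_\perp|\le\sup_x|\partial_x^l\varphi|\le C_l\,y^{1/2-l}.
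\]
Thus \eqref{Hgamma} holds for every $\gamma$, uniformly over the family.

Suppose that $\|q\|_{L^2(r,\infty)}\le Ce^{-\nu r}$ for $r\ge r_*$, which is true for $\nu=1/5$. Lemma~\ref{strip}, with $\gamma$ large, gives the same bound with $3\nu$ in place of $\nu$. So it holds for every $\nu$. By \eqref{profile}, $fe^r=1+O(e^{-Nr})$ for every $N$, uniformly.

Since $y-e^r\to0$ at infinity and $dy/dr=1/f$, we also get $y=e^r+O(e^{-Nr})$. Therefore $\varphi=u_\perp+\log(fy)=O(y^{-N})$. Interpolating with \eqref{growth} on unit discs, we obtain
\[
|\wh\nabla^l\varphi_i|\le C_{l,N}\,y^{-N}\qquad\text{for all }i,\ l,\ N.
\]
On compact sets, all derivatives of the $\varphi_i$ are bounded by Proposition~\ref{sobolev}.

By the Arzel\`a--Ascoli theorem, a subsequence of the $\varphi_i$ converges to some $\varphi_\infty$, smoothly on compact sets and in all these weighted norms on the ends. The metric $g_\infty=e^{2\varphi_\infty}\lim\wh g_i$ is complete, because $\varphi_\infty$ is bounded. Taking for $F_k$ the identifications of $M$ with $M_{i_k}$ made above, we obtain Theorem~\ref{general}, and with it Theorem~\ref{main}.
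\end{proof}

\end{document}
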